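\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{schwarz}{Quasiconformal Schwarz Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\LL}{{\mathcal L}}

\begin{document}

\title{A Short Proof of the Quasiconformal Homogeneity Gap in Genus Zero
\thanks{Mathematics Subject Classification: 30C62 (primary), 30F45 (secondary).}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemann surface is $K$-quasiconformally homogeneous if its
$K$-quasiconformal self-maps can move any point to any other. Kwakkel and
Markovic proved that, for hyperbolic surfaces of genus zero other than the
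disk, $K$ is bounded away from $1$. We give a short proof of their theorem,
based on the quasiconformal Schwarz lemma and an inequality for two crossing
geodesics. The proof yields the explicit bound $K>1.01$.
\end{abstract}

\section{Introduction and statement of results}

A Riemann surface $M$ is called \emph{$K$-quasiconformally homogeneous} if,
whenever $p,q\in M$, some $K$-quasiconformal homeomorphism of $M$ onto itself
sends $p$ to $q$. The notion goes back to Gehring and Palka~\cite{GP}, who
found Cantor sets in the sphere whose complements have this property. Their
work raised the question whether such examples exist with $K$ arbitrarily
close to $1$. For hyperbolic manifolds of a fixed dimension $n\ge3$, a gap
above $1$ was established by Bonfert-Taylor, Canary, Martin and
Taylor~\cite{BCMT}. For surfaces, gaps are known under additional hypotheses on
the surface or on the maps, see \cite{BBCT,BCMTW,Gr,Vl} and the
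survey~\cite{BCT}. Kwakkel and Markovic~\cite{KM} settled the question in genus
zero. Their constant comes from normal family arguments, and they asked for an
explicit value.

We give a simpler proof of their theorem, which also supplies such a value.

\begin{thma}[Genus zero surfaces]
Let $M$ be a hyperbolic Riemann surface of genus zero that is not conformally
equivalent to the unit disk $\D^2$. If $M$ is $K$-quasiconformally
homogeneous, then $K>1.01$.
\end{thma}

The proof has two steps. First, in genus zero, every closed geodesic of nearly
minimal length has a point that is far from all the geodesics of nearly minimal
length that cross it. Second, we move this point to the center of an ideal
triangle in the universal cover. One choice of triangle shows that the shortest
geodesics cannot cross each other, and another choice shows that they must.

From~\cite{KM} we take the idea of studying nearly shortest geodesics two and
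three at a time, the count of intersection points in Lemma~\ref{lem_two}(i),
and the use of the disk inscribed in an ideal triangle. The simplification has
two sources. One is inequality~\eqref{eq_two}, which replaces the analysis
in~\cite{KM} of the eight triangles cut out by three geodesics. The other is
that the second step uses only the fact that two geodesics cross, and not their
angle. As a result we need no pairs of pants, hexagons, collars or definite
angles of intersection. Nor do we need to approximate by M\"obius maps, or to
know that the injectivity radius tends to infinity as $K\to1$.

The non-hyperbolic surfaces of genus zero are $\PP^1$, $\C$ and $\C^*$, so we
obtain the following.

\begin{cor}
Up to conformal equivalence, the only genus zero surfaces that are
$1.01$-quasiconformally homogeneous are $\PP^1$, $\C$, $\C^*$ and $\D^2$.
\end{cor}

Section 2 derives the distortion estimates that we need, Section 3 proves
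Theorem A, and Section 4 comments on the role of the genus and on the constant.

\section{Preliminaries}

\subsection{Definitions}

Write $M=\D^2/\Gamma$, where $\Gamma$ is a non-trivial torsion-free Fuchsian
group. Both $M$ and $\D^2$ carry the metric $d$ of curvature $-1$. The length
of a curve $\gamma$ is $|\gamma|$, and $\lambda$ is the infimum of the lengths
of essential (that is, homotopically non-trivial) loops in $M$. If $\gamma$ is
a simple closed geodesic, then $d_\gamma$ is the distance measured along
$\gamma$. Recall that a homotopy class of paths with fixed endpoints contains
only one geodesic. Thus non-constant geodesic loops are essential, and so is
the loop formed by two different geodesic arcs with the same endpoints.

A \emph{line} is a complete geodesic in $\D^2$. Two lines \emph{cross} if they
meet transversely, or equivalently if their endpoints alternate on
$\partial\D^2$. A line at distance $t$ from $0$ cuts $\partial\D^2$ into two
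arcs, and the shorter one has Euclidean length $2\theta$, where
\begin{equation}\label{eq_angle}
\cosh t\,\sin\theta=1 .
\end{equation}
We denote by $\rho$ the radius of the disk inscribed in an ideal triangle. It
corresponds to $\theta=\pi/3$ in~\eqref{eq_angle}.

A $K$-quasiconformal homeomorphism $F$ of $\D^2$ extends by reflection to a
$K$-quasiconformal homeomorphism of $\PP^1$. For a line $\ell$, let $F_*\ell$
be the line joining the images of the endpoints of $\ell$. If two lines cross,
then so do their images under $F_*$.

\subsection{Geometrical estimates}

We use the following classical theorem, due in its sharp form to Hersch and
Pfluger~\cite{HP}. For the form stated here, see \cite[Section II.3]{LV} or
\cite[Theorem 11.2]{Vu}.

\begin{schwarz}
If $F$ is a $K$-quasiconformal homeomorphism of $\D^2$ with $F(0)=0$, then
$|F(z)|\le4^{1-1/K}|z|^{1/K}$ for all $z\in\D^2$.
\end{schwarz}

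In a domain conformally equivalent to $\D^2$, put $\tau=\tanh(d/2)$, where $d$
is the hyperbolic distance of that domain. Let $F$ be a $K$-quasiconformal
homeomorphism between two such domains. Applying the Schwarz Lemma to $F$ and
$F^{-1}$ gives
\begin{equation}\label{eq_schwarz}
4\left(\frac{\tau(z,w)}4\right)^{K}\le\tau(F(z),F(w))
\le4\left(\frac{\tau(z,w)}4\right)^{1/K}.
\end{equation}

The first part of the next lemma is from~\cite{BCMT}, and the second is
Wolpert's inequality~\cite{Wo}. We include the proofs.

\begin{lem}[Lengths]\label{lem_length}
Let $M$ be $K$-quasiconformally homogeneous.
\begin{enumerate}
\item[\textup{(i)}] We have $\lambda>0$. Hence $\Gamma$ has no parabolic
elements, and $\lambda$ is the infimum of the lengths of closed geodesics.
\item[\textup{(ii)}] Let $F$ be a lift of a $K$-quasiconformal homeomorphism of
$M$. If a line $\ell$ covers a closed geodesic of length $L$, then $F_*\ell$
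covers a closed geodesic of length at most $KL$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $z\in\D^2$ and $g\in\Gamma\setminus\{1\}$. By homogeneity, there is a
$K$-quasiconformal lift $F$ with $F(z)=0$. Then $F(gz)=FgF^{-1}(0)$ is a
non-zero point of the discrete orbit $\Gamma\cdot0$. By~\eqref{eq_schwarz},
$d(z,gz)$ has a positive lower bound that is independent of $z$ and $g$.

(ii) Let $g\in\Gamma$ have axis $\ell$ and translation length $L$. Then
$g'=FgF^{-1}\in\Gamma$ has axis $F_*\ell$ and some translation length $L'$. The
map $F$ induces a $K$-quasiconformal map between the annuli
$\D^2/\langle g\rangle$ and $\D^2/\langle g'\rangle$. Their moduli are $\pi/L$
and $\pi/L'$, so $L'\le KL$.
\end{proof}

\begin{lem}[Distances to lines]\label{lem_lines}
Let $F$ be a $1.01$-quasiconformal homeomorphism of $\D^2$, let $z\in\D^2$, and
let $\ell$ be a line.
\begin{enumerate}
\item[\textup{(i)}] If $z\in\ell$, then $d(F(z),F_*\ell)<\rho$.
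\item[\textup{(ii)}] If $d(z,\ell)\le\rho$, then $d(F(z),F_*\ell)<5/8$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $z=F(z)=0$, so that the extension of $F$ fixes $0$ and
$\infty$. Let $J\subset\partial\D^2$ be a closed arc of Euclidean length $|J|$.
In the domain $\PP^1\setminus J$ we have $\tau(0,\infty)=\sin(|J|/4)$. Indeed,
a M\"obius map takes $J$ to the negative real axis and $0,\infty$ to
$e^{\pm i|J|/2}$. The square root then takes these points to $e^{\pm i|J|/4}$
in the right half-plane, where $\tau(v,w)=|v-w|/|v+\bar w|$. Applying
\eqref{eq_schwarz} to $F\colon\PP^1\setminus J\to\PP^1\setminus F(J)$, we get
\[
\sin\frac{|F(J)|}4\ \ge\ 4\left(\frac14\sin\frac{|J|}4\right)^{1.01}.
\]
We use this for both arcs $J$ cut off by $\ell$, together
with~\eqref{eq_angle}.

In case (i), $|J|=\pi$, and the right side is $4\cdot2^{-2.525}>1/2$. Thus
$|F(J)|>2\pi/3$, as required. In case (ii), $|J|\ge2\pi/3$, and the right side
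is at least $4\cdot8^{-1.01}>0.48>\sin(1/2)$. Thus $|F(J)|>2$, and
$\cosh d(0,F_*\ell)<1/\sin1<1.19<\cosh(5/8)$.
\end{proof}

\section{Quasiconformal homogeneity in genus zero}

From now on $M$ has genus zero, so every simple closed curve separates $M$. We
also assume that $\lambda>0$, and we write
\[
\lambda=40u .
\]

\subsection{The two-circle Lemma}

\begin{defn}[Short geodesics]
A closed geodesic is \emph{short} if its length is at most $41u$. Two short
geodesics \emph{cross} if they meet transversely.
\end{defn}

Short geodesics are simple, since a non-simple closed geodesic splits into two
geodesic loops and so has length at least $80u$.

\begin{lem}[Two-circle Lemma]\label{lem_two}
Suppose that the short geodesics $\alpha$ and $\gamma$ cross.
\begin{enumerate}
\item[\textup{(i)}] The set $\alpha\cap\gamma$ consists of two points. They cut
each of $\alpha$ and $\gamma$ into two arcs, whose lengths lie between $19.5u$
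and $21.5u$.
\item[\textup{(ii)}] For all $x\in\alpha$ and $y\in\gamma$, there is a point
$p\in\alpha\cap\gamma$ with
\begin{equation}\label{eq_two}
d_\alpha(x,p)+d_\gamma(p,y)\le d(x,y)+2u .
\end{equation}
\item[\textup{(iii)}] We have $u>1/8$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $\gamma$ separates, there are at least two intersection points. Take any
two. An arc of $\alpha$ and an arc of $\gamma$ between them form an essential
loop, of length at least $40u$. One of the two arcs of $\alpha$ has length at
most $20.5u$. So both arcs of $\gamma$ have length at least $19.5u$, and hence
at most $21.5u$. The same holds for $\alpha$. Three intersection points would
force $|\gamma|\ge3\cdot19.5u$, which is false.

(ii) Among these arcs, choose $a\subset\alpha$ containing $x$ and
$c\subset\gamma$ containing $y$. The other two arcs have total length at least
$40u$, so $|a|+|c|\le42u$. The essential loop $a\cup c$ consists of two
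non-homotopic paths from $x$ to $y$, one through each intersection point. At
least one of them is not homotopic to a given shortest path from $x$ to $y$,
and therefore has length at least $40u-d(x,y)$. The other then has length at
most $d(x,y)+2u$.

(iii) Start at an intersection point, and travel a distance $8u$ along $\alpha$
and along $\gamma$, in directions that make an angle of at most $\pi/2$. Call
the endpoints $x$ and $y$. By (i), the left side of~\eqref{eq_two} is at least
$16u$ for either choice of $p$, so $d(x,y)\ge14u$. Lifting the two segments to
the legs of an isosceles triangle in $\D^2$, we find
\[
7u\le\sinh\frac{d(x,y)}2\le\sinh(8u)\,\sin\frac\pi4 .
\]
Thus $\sinh(8u)/(8u)\ge7\sqrt2/8>1.2>\sinh1$. Since $\sinh(t)/t$ is increasing,
$8u>1$.
\end{proof}

\subsection{The three-circle Lemma}

All short geodesics that cross a given one do so in nearly the same places.

\begin{lem}[Three-circle Lemma]\label{lem_three}
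Let $\alpha$ and $\beta$ be short geodesics that cross the short geodesic
$\gamma$, and put $P=\alpha\cap\gamma$ and $Q=\beta\cap\gamma$. Then
$d_\gamma(P,Q)\le2u$.
\end{lem}

\begin{proof}
Suppose that $\alpha$ and $\beta$ are disjoint. The two arcs of
$\gamma\setminus P$ lie on opposite sides of $\alpha$, so both points of $Q$
lie in the same arc. This arc has length at most $21.5u$, and the points of $Q$
are at least $19.5u$ apart along it. The claim follows.

Otherwise, take $x\in\alpha\cap\beta$, and let $y$ be a point of $P\cup Q$
nearest to $x$. By symmetry we may assume that $y\in Q$. By~\eqref{eq_two},
some $p\in P$ satisfies
\[
d(x,p)+d_\gamma(p,y)\le d(x,y)+2u\le d(x,p)+2u .\qedhere
\]
\end{proof}

\begin{prop}[A point far from crossing geodesics]\label{prop_point}
Every short geodesic $\gamma$ contains a point $q$ such that $d(q,\beta)>5/8$
for every short geodesic $\beta$ that crosses $\gamma$.
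\end{prop}

\begin{proof}
We may assume that some short geodesic $\alpha$ crosses $\gamma$. Let $q$ be
the midpoint of a shortest arc of $\gamma\setminus\alpha$. Measured along
$\gamma$, both points of $\alpha\cap\gamma$ are at distance between $9.75u$ and
$10.25u$ from $q$.

Let $\beta$ be any short geodesic crossing $\gamma$. By Lemma~\ref{lem_three},
one point of $\beta\cap\gamma$ is at $d_\gamma$-distance between $7.75u$ and
$12.25u$ from $q$. By Lemma~\ref{lem_two}(i), the other is at
$d_\gamma$-distance at least $19.5u-12.25u$ from $q$. So both distances exceed
$7u$. Now Lemma~\ref{lem_two}(ii) and (iii), applied to $\beta$ and $\gamma$,
give $d(q,\beta)>5u>5/8$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Suppose that $K\le1.01$. By Lemma~\ref{lem_length}(i), $\lambda>0$, and since
$K^2<41/40$ there is a closed geodesic $\gamma$ with $K^2|\gamma|\le41u$. Let
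$q\in\gamma$ be given by Proposition~\ref{prop_point}. Lift $\gamma$ to a line
$\ell_*$ and $q$ to a point $z_*\in\ell_*$.

Let $\LL$ be the family of all lines that cover closed geodesics of length at
most $K|\gamma|$. As $\Gamma$ is discrete, only finitely many of them meet any
compact set. For each $z\in\D^2$, choose a lift $F$ of a $K$-quasiconformal
homeomorphism of $M$ with $F(z_*)=z$, and put $\ell_z=F_*\ell_*$. This line has
two properties.
\begin{enumerate}
\item[(a)] $\ell_z\in\LL$ and $d(z,\ell_z)<\rho$.
\item[(b)] $\ell_z$ crosses no line $\ell\in\LL$ with $d(z,\ell)\le\rho$.
\end{enumerate}
Property (a) follows from Lemmas~\ref{lem_length}(ii) and~\ref{lem_lines}(i).
If (b) failed, then $(F^{-1})_*\ell$ would cross $\ell_*$. By
Lemmas~\ref{lem_length}(ii) and~\ref{lem_lines}(ii), it would cover a short
geodesic and pass within $5/8$ of $z_*$. This contradicts the choice of $q$.

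Consider an ideal triangle with a side $a\in\LL$ and opposite vertex $\xi$, and
let $z$ be its center. By (a), $\ell_z$ meets the interior of the triangle, so
there is a vertex strictly on each side of $\ell_z$. By (b), $\ell_z$ does not
cross $a$. Therefore
\begin{equation}\label{eq_sep}
a\text{ and }\xi\text{ lie strictly on opposite sides of }\ell_z .
\end{equation}
We now choose $a$ and $\xi$ so that this is impossible.

\medskip
\noindent\emph{Case 1: two lines $a,b\in\LL$ cross.} Let $\xi$ be an endpoint
of $b$. Then $b$ separates the two sides of the triangle that end at $\xi$.
Both sides touch the inscribed disk, so $d(z,b)\le\rho$. But $b$ runs from a
point of $a$ to $\xi$, so it crosses $\ell_z$ by~\eqref{eq_sep}. This
contradicts (b).

\medskip
\noindent\emph{Case 2: the lines of $\LL$ are pairwise disjoint.} By (a),
$\LL$ has more than one member. A geodesic segment joining two members meets
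only finitely many. It therefore has a subsegment $\sigma$ that joins two
different lines $a,b\in\LL$ and meets no other line of $\LL$. Let $\xi$ be an
endpoint of $b$ that is not an endpoint of $a$. By~\eqref{eq_sep}, the line
$\ell_z\in\LL$ differs from $a$ and $b$, and it meets the path that runs from
$a$ along $\sigma$ and then along $b$ to $\xi$. But it is disjoint from both
$\sigma$ and $b$.

\medskip
Both cases are contradictory, so $K>1.01$.
\end{proof}

\section{Concluding remarks}

The genus was used only to ensure that short geodesics separate. Homeomorphisms
preserve this property, so the proof can be run with separating geodesics
alone. It then gives $K>1.01$ for a $K$-quasiconformally homogeneous hyperbolic
surface of any genus, provided that $\lambda$ is the infimum of the lengths of
its separating simple closed geodesics. Surgery on intersecting shortest curves
also underlies the bounds of Greenfield~\cite{Gr} and Vlamis~\cite{Vl} for the
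Torelli group, which follow Farb, Leininger and Margalit~\cite{FLM}.
Lemma~\ref{lem_three} is reminiscent of the restrictions on crossing
near-minimum cuts in a graph, see~\cite{Be}.

The number $1.01$ was chosen to keep the arithmetic simple, and we do not
expect it to be close to optimal. What is the best constant in Theorem A?

\end{document}
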